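\documentclass[12pt,prl,amsmath,amssymb,preprint]{revtex4}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Localization Length and Level Repulsion in Long Disordered Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the torsional spectrum of a rod with randomly spaced notches departs from Poisson statistics when its length $L$ is much larger than the localization length $\xi$. The results are proved for weak and strong notches alike, at all frequencies above an explicit threshold. To leading order the nearest-neighbor spacing distribution is $e^{-s}[1-(\xi/L)\ln(L/\xi)(s^2-4s+2)]$. The repulsion parameter given by a least-squares fit is then $\alpha\simeq0.637\,(\xi/L)\ln(L/\xi)$. At low $\alpha$ the localization length is therefore proportional to $\alpha/\ln(1/\alpha)$, and not to $\alpha$. Exponentially small spacings are suppressed by the factor $[1-(\xi/L)\ln(1/s)]^2$ instead of a power of $s$.
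\end{abstract}

\maketitle

Anderson localization~\cite{Anderson} can be seen in the spectrum of a disordered system as well as in its wave amplitudes. The levels of an infinitely long chain obey Poisson statistics~\cite{Molchanov,Minami,GK,Han}. In a finite sample they repel, and the repulsion is usually measured by fitting the spacing distribution to Izrailev's family $p_\alpha(s)$~\cite{Izrailev}. For the tight-binding chain, Sorathia \emph{et al.}~\cite{Sorathia} reported the numerical law $\alpha\approx2.3\,\xi/L$ through the whole crossover. In notched rods, Flores \emph{et al.}~\cite{Flores} found a linear relation between $\xi$ and $\alpha$ for $\alpha>1$ and a departure from it for $\alpha<1$, which they explained only qualitatively.

The existing theory mostly concerns pairs of levels. Mott's resonance argument~\cite{Mott} predicts a logarithmic repulsion in the two-level correlation function. It has been developed through two-level models and through calculations for weakly disordered chains and many-channel wires~\cite{GDP,SivanImry,AltlandFuchs,Ivanov,Micklitz}. It has also been proved that close levels must have distant localization centers~\cite{KloppBourgain}, and the weak-disorder limit at fixed $L/\xi$ has been constructed~\cite{KVV}. The spacing distribution, however, involves correlations of all orders. To our knowledge, neither its leading deviation from the Poisson law nor the resulting relation between $\alpha$ and $\xi$ has been derived.

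Our system is the rod of Ref.~\cite{Flores}. It has $N$ cylinders with independent lengths $d_j$, uniform in $[d(1-\Delta),d(1+\Delta)]$, where $0<\Delta<1$. They are joined by notches of length $\epsilon\le d$ whose radius is smaller by a factor $\eta$, with $0<\eta_0\le\eta<1$. Both ends are free. Torsional waves obey $(Ju')'+k^2Ju=0$, with $J=1$ in the cylinders and $J=\eta^4$ in the notches. Here $k=2\pi f/c_t$, and $c_t$ is the wave speed. We assume throughout that
\begin{equation}
2kd\Delta\ge\pi ,
\label{hyp}
\end{equation}
which means $f\gtrsim31$~kHz for the parameters of Ref.~\cite{Flores}.

We set $d=1$. Cell $j$ consists of cylinder $j$ and the notch that follows it, if any, and $x_j$ is its right end. If $\gamma$ is the Lyapunov exponent of the amplitude per cell, then $\xi=(1+\epsilon)/\gamma$. With $L=N(1+\epsilon)$ we put
\[
\Lambda=L/\xi=\gamma N .
\]
Unless stated otherwise, the positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on $\Delta$ and $\eta_0$. The symbol $\asymp$ denotes equality up to such factors.

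In this Letter we obtain the level statistics for large $\Lambda$. Let $s$ be the mean number of normal modes in $(k,k+\delta]$, and let $E(s)$ be the probability that this interval contains none. Define, with $\Lambda$ evaluated at $k$,
\[
b=\ln\frac{\Lambda}{s},\qquad \lambda=\frac b\Lambda,\qquad \zeta=\frac{\sqrt b}{\Lambda}.
\]
\emph{There is a constant $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$ and $0<s\le\sqrt\Lambda$,}
\begin{equation}
E(s)=e^{-s}\Big\{1-\frac{s^2}{2}\big[1-(1-\lambda)_+^2\big]\Big\}+O\big(s^2(1+s)^2\zeta\big),
\label{main}
\end{equation}
where $z_+=\max(z,0)$. The estimate is uniform in the frequency and in the notch strength. It therefore applies whether $\Lambda$ is varied through $L$ or through $\xi$. The spacing distribution and the law for $\alpha$, Eqs.~(\ref{weak}), (\ref{tiny}) and (\ref{alpha}) below, follow from it.

A simple picture helps to follow the proof. If the cylinders vibrated independently, each would supply a mode to $(k,k+\delta]$ with a small probability, and the count would be Poissonian. Coupling prevents two such modes from lying closer than the Mott length, which is $\ell=b/\gamma$ cells. The modes should then be distributed along the rod like a dilute gas of hard segments of length $\ell=\lambda N$. We shall make this precise without any assumption about hybridization.

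We begin with the localization length. The vector $y=(u,-Ju'/k)$ satisfies
\[
y'=k\,\mathcal J H y,\qquad
\mathcal J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad H=\mathrm{diag}(J,J^{-1}).
\]
Let $M(x,x')$ be the transfer matrix from $x'$ to $x$ at wave number $k$, and let $e_\theta=(\cos\theta,\sin\theta)$. The matrix $M$ has unit determinant, and its norm is at most $C$ within one cell. A cylinder rotates $y$ by $kd_j$. A notch acts by a matrix $T$ of norm $e^\chi$, where
\[
\sinh\chi=\tfrac12(\eta^{-4}-\eta^4)\,|\sin k\epsilon| .
\]
By Eq.~(\ref{hyp}), the density of $kd_j$ modulo $\pi$ lies between $1/(2\pi)$ and $2/\pi$. It is thus an equal mixture of the uniform density $\rho_0=1/\pi$ and another density. The angle of $y$ modulo $\pi$ is a Markov chain, and after $n$ cells its law is within $2^{-n}$ of the stationary law in total variation. The same holds from right to left.

Let $\rho_{\rm in}$ and $\rho_{\rm out}$ be the stationary densities just before and just after a notch, so that $\gamma=\int\rho_{\rm in}\ln|Te_\theta|\,d\theta$. Following Furstenberg~\cite{Furstenberg}, we express $\gamma$ through the entropy $S(\rho)=\int\rho\ln(\pi\rho)\,d\theta$. The angular map of $T$ has derivative $|Te_\theta|^{-2}$, which gives $S(\rho_{\rm out})=S(\rho_{\rm in})+2\gamma$. Convexity and the mixture property give $S(\rho_{\rm in})\le S(\rho_{\rm out})/2$. Pinsker's inequality $\|\rho-\rho_0\|_1^2\le2S(\rho)$ then yields
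\[
\|\rho_{\rm in}-\rho_0\|_1\le2\sqrt\gamma,\qquad \|\rho_{\rm out}-\rho_0\|_1\le\sqrt{8\gamma}.
\]
The image of $\rho_0$ under $T$ is therefore within $5\sqrt\gamma$ of $\rho_0$. This image is a Poisson kernel, whose first Fourier coefficient has modulus $\tanh\chi$, so $\tanh\chi\le5\sqrt\gamma$. Conversely, $\int\rho_0\ln|Te_\theta|\,d\theta=\ln\cosh\chi$ gives $\gamma\le\chi^2/2+2\chi\sqrt\gamma$. Hence
\begin{equation}
\gamma\asymp\chi^2,\qquad \gamma\le C .
\label{gamma}
\end{equation}

We also need the fluctuations of the amplitude. Let $P$ be the transition operator of the angle, and put $g_0(\theta)=\EE\ln|Te_{\theta+kd_1}|$. The function $g_1=\sum_{n\ge0}P^n(g_0-\gamma)$ is bounded by $C\chi$. For a solution with $|y_0|=1$, write $y_t$ and $\theta_t$ for its value and angle after $t$ cells. Then $\ln|y_t|-\gamma t+g_1(\theta_t)$ is a martingale with increments bounded by $C\chi$. Azuma's maximal inequality and Eq.~(\ref{gamma}) give
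\begin{equation}
\PP\Big(\max_{t\le n}\big|\ln|y_t|-\gamma t\big|\ge z\Big)\le Ce^{-cz^2/(\gamma n)} .
\label{azuma}
\end{equation}
This holds for every initial direction and, by reflection, in both senses of propagation.

Take $b\ge4$ and $m=\lceil1/\gamma\rceil$. Let $r(x)$ be the solution at wave number $k$ with a prescribed direction at the right end, normalized by $|r(x_i)|=1$. There is a variable $\Xi_i\ge0$, \emph{not depending on} $d_i$, with the following properties. For $x$ in cell $i+t$, $t\ge1$,
\begin{equation}
\big|\ln|r(x)|+\gamma t\big|\le\Xi_i+\frac{\gamma t}{\sqrt b},\qquad
\ln\|M(x,x_i)\|\le\gamma t+\Xi_i+\frac{\gamma t}{\sqrt b}.
\label{env}
\end{equation}
In the $m$ cells on either side of cell $i$ we have $\|M(x,x_i)\|\le e^{\Xi_i}$. Finally,
\begin{equation}
\PP(\Xi_i>z\sqrt b)\le Ce^{-cz}.
\label{tail}
\end{equation}
To see this, apply Eq.~(\ref{azuma}) to two basis vectors propagated forward from $x_i$. Apply it also to $r$ propagated backward from $x_{i+n}$, or from the end of the rod if that comes first. In the second case the deviation over the first $t$ cells is a difference of two partial sums. On the block $j\ell<t\le(j+1)\ell$, the deviation thus exceeds $(z+j)\sqrt b$ with probability at most $Ce^{-c(z+j)^2/(j+1)}$. Summing over $j\ge0$ gives Eq.~(\ref{tail}). The $m$ cells on the left are covered by Eq.~(\ref{azuma}) with $n=m$, starting from $x_{i-1}$. Crossing cell $i$, or moving within a cell, only adds a constant to $\Xi_i$.

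We turn to the spectrum. Let $y$ now be the solution at wave number $k+\delta$ with a free left end. Choose a reference point $x_*$ and define a continuous angle $\phi$ by $y(x)\parallel M(x,x_*)e_{\phi(x)}$. The identity $M^{-1}\mathcal J=\mathcal JM^{\mathsf T}$ gives
\begin{equation}
\phi'=\delta\,\big(Me_\phi\big)^{\mathsf T}H\big(Me_\phi\big)\asymp\delta\,|Me_\phi|^2 .
\label{speed}
\end{equation}
Put $\phi_L=\phi(0)$, and let $\phi_R$ be the angle of $r(x_*)$ when the right end is free. Call $x>0$ a \emph{crossing} if $\phi(x)\in\phi_R+\pi\mathbb Z$. A change of $x_*$ acts on all these angles by an increasing map that commutes with shifts by $\pi$, so the crossings do not depend on $x_*$.

With $x_*$ at the right end, $\phi(x_N)$ is the Pr\"ufer angle. It increases from $\phi_L$ as $\delta$ grows from zero, and it meets $\phi_R+\pi\mathbb Z$ exactly at the normal modes. The number $n$ of modes in $(k,k+\delta]$ therefore equals the number of crossings. This is the counting by zeros of a Wronskian of Ref.~\cite{GST}, written in the rotating frame of Refs.~\cite{VV,KVV}.

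Let $A_j$ be the event that cell $j$ contains a crossing. With $x_*$ at either end of the cell, $\phi$ advances across it by an amount $\asymp\delta$. For small $\delta$ a cell holds at most one crossing, and
\begin{align}
\PP(A_j\mid d_i,\ i\ne j)&\le C\delta, \label{W1}\\
\PP(A_j\mid d_1,\dots,d_j)&\asymp\delta\qquad(j<N), \label{W2}\\
\PP(A_j\mid d_1,\dots,d_t)&=q+O\big(\delta\,[2^{-(j-t)}+2^{-(N-j)}]\big)\qquad(0\le t<j), \label{W3}
\end{align}
where $q\asymp\delta$ does not depend on $j$ or $t$. For Eq.~(\ref{W1}), a Wegner-type estimate~\cite{Wegner}, note that $A_j$ confines $kd_j$ modulo $\pi$ to an arc of length $C\delta$ fixed by the other lengths. For Eq.~(\ref{W2}), take $x_*=x_j$. The rotation $kd_{j+1}$ gives $\phi_R$ a density between $1/(2\pi)$ and $2/\pi$. For Eq.~(\ref{W3}), note that $A_j$ is determined by three independent quantities: $d_j$, the angle of $y(x_{j-1})$, and the angle of $r(x_j)$. Define $q$ by giving both angles their stationary laws, and combine the mixing of the two chains with Eq.~(\ref{W1}).

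It follows that $s=qN+O(\delta)\asymp\delta N$ for small $\delta$. Since $s$ increases with $\delta$ and $N\ge c\Lambda$, the condition $s\le\sqrt\Lambda$ does make $\delta$ small. It also makes $b$ large, and
\begin{equation}
\delta\asymp s/N=\gamma e^{-b}.
\label{delta}
\end{equation}

Let $Z$ be the cell of the first crossing, and let $\tau$ be the cell in which $\phi$ reaches $\phi_L+\pi$. Each is infinite if the event does not occur. Such passage times are also the tool of Ref.~\cite{Han}, which identifies their limiting exponential law. We have $Z\le\tau$, and the crossings with $\phi>\phi_L+\pi$ are precisely those other than the first. Unlike $Z$, the cell $\tau$ is a stopping time for $d_1,d_2,\dots$. The central estimate says that $\tau$ follows $Z$ at the Mott distance:
\begin{equation}
\EE\Big[\big|\min(\tau,N)-\min(Z+\ell,N)\big|\Big]\le C\,s\sqrt b/\gamma .
\label{delay}
\end{equation}

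To prove it, suppose that $A_i$ occurs and take $x_*=x_i$. Measure the angle from the crossing in cell $i$, calling it $\psi$, with initial value $\psi_L<0$. Up to a sign, $Me_\phi=r\cos\psi+v\sin\psi$, where $v$ is the solution at wave number $k$ with $v(x_i)=\mathcal Jr(x_i)$. In particular $\det(r,v)=1$. Put
\[
\Theta_i=C_1(\sqrt b+\Xi_i)/\gamma ,
\]
with $C_1$ a large constant.

We first bound $\tau$ from above, for $i>m$. By Eqs.~(\ref{speed}) and (\ref{delta}), $\psi$ gains at least $a=ce^{-b-2\Xi_i}$ in the $m$ cells before cell $i$, and again in the $m$ cells after it. So $\psi_L\le-a$, and it suffices to bound the distance needed to go from $a$ to $\pi-a$. Since $|Me_\phi|\ge|\det(r,Me_\phi)|/|r|=|\sin\psi|/|r|$, we have
\[
-(\cot\psi)'\ge c\,\delta/|r|^2
\]
on this interval. By Eq.~(\ref{env}), the integral of the right side over the $m$ cells ending with cell $i+t$ is at least
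\[
c\exp\big[-b-2\Xi_i+2\gamma t(1-b^{-1/2})\big].
\]
For $t=\lfloor\ell+\Theta_i\rfloor\ge2m$ this exceeds $2/a\ge2\cot a$. Therefore
\begin{equation}
\min(\tau,N)\le i+\ell+\Theta_i\qquad\text{on }A_i,\quad i>m .
\label{upper}
\end{equation}
More precisely, $\tau\le i+\ell+\Theta_i$ whenever the right side is at most $N$. Neither this statement nor Eq.~(\ref{W1}) uses the particular condition imposed at the right end.

For the lower bound, suppose that $Z=i$ and $\psi_L\ge-3\pi/4$. Then cell $\tau$ is not reached before $w=\tan\psi$ has grown to $1$. Until then
\[
w'\le C\delta\big(|r|^2+w^2|v|^2\big),\qquad w(x_i)\le C\delta .
\]
By Eq.~(\ref{env}), the initial value and the whole integral of the first term add up to at most $w_1=Ce^{2\Xi_i-b}$. Consequently $w$ stays below $2w_1$ as long as $4Cw_1\delta\int_{x_i}^x|v|^2<1$. Through cell $i+t$ this last quantity is at most
\[
C\exp\big[4\Xi_i-2b+2\gamma t(1+b^{-1/2})\big].
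\]
For $0\le t\le\ell-\Theta_i$, both this bound and $2w_1$ are smaller than $1$. Hence
\begin{equation}
\tau\ge i+\ell-\Theta_i ,
\label{lower}
\end{equation}
which is trivially true if $\Theta_i>\ell$.

The remaining case, $Z=i$ with $\psi_L<-3\pi/4$, is rare. One cell distorts angles by a bounded factor. This case therefore implies, for some constant $c_1>0$, the event
\[
D_{i-1}=\big\{\tau>i-1,\ \ \phi(x_{i-1})-\phi_L\ge c_1\text{ for }x_*=x_{i-1}\big\},
\]
which does not depend on $d_i$. Fix $\lceil\pi/c_1\rceil$ equally spaced directions. On $D_{i-1}$ the arc $(\phi_L,\phi(x_{i-1})]$ contains one of them. Cut the rod at $x_{i-1}$ and impose that direction there. The shorter rod has a crossing in some cell $j$, while $\tau>i-1$. By the upper bound just proved, applied to the shorter rod, either $j\le m$ or $j+\ell+\Theta_j>i-1$. Summing over $j$ and over the directions, with Eqs.~(\ref{tail}) and (\ref{W1}), we find
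\begin{equation}
\PP(D_{i-1})\le C\delta\min(\ell,N).
\label{rare}
\end{equation}

We now add the contributions to Eq.~(\ref{delay}). The cells $i\le m$ give at most $C\delta mN\le Cs/\gamma$. Because $\Theta_i$ does not depend on $d_i$, Eqs.~(\ref{upper}) and (\ref{lower}) give at most $\sum_iC\delta\,\EE\Theta_i\le Cs\sqrt b/\gamma$. In the rare case $\tau$ falls short of $i+\ell$ by at most $\ell$, which adds at most $CN\delta^2\ell^2\le Cs\,b^2e^{-b}/\gamma$. This proves Eq.~(\ref{delay}).

The gap probability can now be computed. By Eq.~(\ref{W3}) and $\PP(\tau\le N)\le s$, the mean number of crossings in the cells $\tau<j\le t$ is $q\,\EE(t-\tau)_++O(\delta s)$. A crossing in cell $\tau$ itself has probability $O(\delta s)$. For $\tau<N$ this follows from Eq.~(\ref{W2}). For $\tau=N$ the event $D_{N-1}$ occurs, and we use Eqs.~(\ref{W1}) and (\ref{rare}). Thus, for integer $t\le N$,
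\begin{equation}
\PP(Z\le t)=\sum_{j\le t}\PP(A_j)-q\,\EE(t-\tau)_++O(\delta s).
\label{identity}
\end{equation}
Put $F(z)=\PP(Z\le zN)$ and $g(s)=\EE(n-1)_+=s-1+E(s)$. We replace $\tau$ by $Z+\ell$ using Eq.~(\ref{delay}), and note that $F\le s$ and $1/N\le C\zeta$. For $0\le z\le1$ we obtain
\begin{align}
F(z)&=sz-s\int_0^{(z-\lambda)_+}F+O\big(s(1+s)\zeta\big), \label{F}\\
g(s)&=s\int_0^{(1-\lambda)_+}F+O(s^2\zeta). \label{g}
\end{align}
In Eq.~(\ref{g}) we used that $\sum_{j\le N}\PP(A_j)=s$ exactly. Equation~(\ref{identity}) also gives $g(s)\le Cs^2$ for $s\le1$. Since $g(s)\le s$, that bound holds for all $s$.

To solve Eq.~(\ref{F}), define
\[
E_1(z)=e^{-sz}\big[1-s^2\mu(z)\big],\qquad \mu(z)=\int_0^z\min(z',\lambda)\,dz',
\]
with $E_1=1$ for $z<0$. Writing $h=\min(z,\lambda)$, the residual $R(z)=E_1'(z)+sE_1(z-\lambda)$ is
\[
R=s\big[E_1(z-h)-E_1(z)-she^{-sz}\big]=O\big(s^3(1+s)\lambda^2\big).
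\]
As $s\lambda^2=b^{3/2}e^{-b}\zeta\le C\zeta$, we have $R=O(s^2(1+s)\zeta)$. The difference $X=F-1+E_1$ therefore satisfies
\[
X(z)+s\int_0^zX=s\int_{(z-\lambda)_+}^zX+O\big(s(1+s)^2\zeta\big).
\]
The inverse of the operator on the left is $Y\mapsto Y-s\int_0^ze^{-s(z-z')}Y(z')\,dz'$, whose supremum norm is at most $2$. Moreover $s\lambda=be^{-b}<1/4$. Hence $\sup|X|=O(s(1+s)^2\zeta)$. Inserting this in Eq.~(\ref{g}) and integrating the definition of $R$ over $[0,1]$, we get
\[
g(s)=s-1+E_1(1)+O\big(s^2(1+s)^2\zeta\big).
\]
Since $2\mu(1)=1-(1-\lambda)_+^2$, this is Eq.~(\ref{main}).

Spacing distributions are collected over a frequency window, and we now do the same. Unfold the spectrum with the ensemble-averaged counting function, obtaining levels $\nu_1<\nu_2<\cdots$ of unit mean density. Take a window $(\nu,\nu+W]$ in which Eq.~(\ref{hyp}) holds. We require that $L/\xi$ stay within a fixed factor of a large number, again called $\Lambda$, and that $W$ be at least a fixed multiple of $\Lambda$. Constants may depend on these two factors from now on, and $\langle\cdot\rangle$ denotes the window average.

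Let $p$ be the mean distribution of the spacings $s_j=\nu_{j+1}-\nu_j$ with $\nu_j$ in the window, and put $G(s)=\int(s-t)_+\,p(dt)$. The quantity $(s-s_j)_+$ is the measure of the set of $\nu'$ for which $(\nu',\nu'+s]$ contains both $\nu_j$ and $\nu_{j+1}$. Summing over $j$ gives $WG=W\langle g\rangle$ up to edge terms. Each edge contributes at most $s$ times the value of $g$ there, so
\begin{equation}
G(s)=\langle g(s)\rangle+O(s^3/\Lambda).
\label{G}
\end{equation}

Let $h$ be a test function which vanishes at infinity together with $h'$, and which obeys $|h''(s)|\le C(1+s^{-2})(1+\ln^2s)e^{-s/2}$. Then $\int h\,dp=\int Gh''\,ds$. For $s\le c\sqrt\Lambda$ we use Eqs.~(\ref{main}) and (\ref{G}), together with
\[
\mu(1)=\frac{\ln\Lambda}{\Lambda}+O\Big(\frac{1+\ln^2s}{\Lambda}\Big),\qquad \sqrt b\le\sqrt{\ln\Lambda}+\sqrt{|\ln s|}.
\]
Larger $s$ contribute an exponentially small amount, because $G\le s$. Two integrations by parts now give
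\begin{equation}
\int h\,dp=\int_0^\infty h(s)\,e^{-s}\big[1-\bar\lambda\,Q(s)\big]ds+O\Big(\frac{\sqrt{\ln\Lambda}}{\Lambda}\Big),
\label{weak}
\end{equation}
where
\[
Q(s)=s^2-4s+2,\qquad \bar\lambda=\Big\langle\frac\xi L\ln\frac L\xi\Big\rangle .
\]
For fixed notches and a fixed window, the Poisson law is thus approached at exactly the rate $(\ln N)/N$.

Very small spacings are controlled as well. For $s\le\Lambda^{-1/2}$ and $\ln(1/s)\le C\Lambda$, Eqs.~(\ref{main}) and (\ref{G}) give $G=\frac12s^2[\langle(1-\lambda)_+^2\rangle+O(\Lambda^{-1/2})]$. The function $G$ is convex, and its right derivative is $p([0,s])$. Bounding this derivative by difference quotients with step $s\Lambda^{-1/4}$, we obtain
\begin{equation}
\frac{p([0,s])}{s}=\Big\langle\Big(1-\frac\xi L\ln\frac1s\Big)_+^2\Big\rangle+O(\Lambda^{-1/4}).
\label{tiny}
\end{equation}
The square has a direct meaning. It is the fraction of pairs of points of the rod that are farther apart than the Mott length.

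We can finally relate $\xi$ to the repulsion parameter. The family fitted in Refs.~\cite{Sorathia,Flores} is
\[
p_\alpha(s)=a_1s^\alpha(1+a_2\alpha s)^{\vartheta(\alpha)}\exp\Big[-\frac{\pi^2}{16}\alpha s^2-\frac\pi2\Big(1-\frac\alpha2\Big)s\Big],
\]
where $\vartheta(\alpha)=2^\alpha(1-\alpha/2)/\alpha-0.16874$. The constants $a_1$ and $a_2$ make the total weight and the mean equal to one. As $\alpha\to0$, the factor $(1+a_2\alpha s)^{\vartheta}$ tends to $e^{a_2s}$, and $p_0=e^{-s}$ corresponds to $a_1=1$, $a_2=\pi/2-1$. The two normalization conditions have Jacobian $1$ at this point. So $a_1$ and $a_2$ are smooth on a small fixed interval $0\le\alpha\le\alpha_0$. There $p_\alpha$ and its first two derivatives in $\alpha$ are test functions of the above kind, uniformly in $\alpha$.

We define the fitted $\alpha$ as a minimizer on $[0,\alpha_0]$ of
\[
\Phi(\alpha)=\int p_\alpha^2\,ds-2\int p_\alpha\,dp .
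\]
This is the least-squares criterion without binning, with the term that does not depend on $\alpha$ omitted. Differentiation shows that $\partial_\alpha p_\alpha|_{\alpha=0}=e^{-s}U(s)$, where $U$ equals $\ln s-\kappa s^2$ plus an affine function, and
\[
\kappa=\frac{\pi^2}{16}+\frac12\Big(\frac\pi2-1\Big)^2 .
\]
Normalization makes $e^{-s}U$ orthogonal to $1$ and to $s$. Hence $U=V-\kappa Q$, with $V=\ln s+\gamma_E+1-s$ and $\gamma_E$ Euler's constant. Writing $(h_1,h_2)=\int_0^\infty h_1h_2\,e^{-2s}ds$, Eq.~(\ref{weak}) gives
\[
\tfrac12\Phi'(\alpha)=\alpha\,(U,U)+\bar\lambda\,(U,Q)+O\Big(\alpha^2+\alpha\bar\lambda+\frac{\sqrt{\ln\Lambda}}{\Lambda}\Big).
\]
The integrals needed are
\[
(Q,Q)=\frac34,\qquad (V,Q)=-\frac{1+\ln2}{4},\qquad (V,V)=\frac{\pi^2}{12}-\frac14+\frac{\ln^22-\ln2}{2}.
\]
In particular $(U,Q)<0$. For small $\alpha_0$ and large $\Lambda$ we then have $\Phi'(0)<0<\Phi'(\alpha_0)$, so every minimizer is a zero of $\Phi'$. Such a zero is $O(\bar\lambda)$, and solving for it gives
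\begin{equation}
\alpha=K\,\Big\langle\frac\xi L\ln\frac L\xi\Big\rangle\Big[1+O\Big(\frac1{\sqrt{\ln\Lambda}}\Big)\Big],
\label{alpha}
\end{equation}
with
\[
K=-\frac{(U,Q)}{(U,U)}=\frac{1+\ln2+3\kappa}{\pi^2/3-1+2\ln^22-2\ln2+2\kappa(1+\ln2)+3\kappa^2}=0.637\ldots
\]
For windows across which $\xi$ is asymptotically constant, this inverts to
\[
\frac\xi L\sim\frac{\alpha}{K\ln(1/\alpha)}\qquad(\alpha\to0).
\]

The origin of the logarithm is now clear. A fit probes spacings of the order of the mean, and two modes that close in frequency exclude each other over a distance $\xi\ln(L/\xi)$ rather than $\xi$. The number $K$ belongs to the chosen fitting procedure, whereas Eqs.~(\ref{main}), (\ref{weak}) and (\ref{tiny}) do not. Equation~(\ref{tiny}) also shows that $\alpha$ should not be read as the exponent of $p(s)$ at small $s$. At $s=e^{-\Lambda/2}$ the fitted factor $s^\alpha$ tends to zero, while the true suppression tends to $1/4$.

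To conclude, we have derived the leading correction to Poisson statistics in a disordered rod, uniformly in the notch strength and down to exponentially small spacings. The localization length is the only property of the notches that enters it. The result establishes that the relation between $\xi$ and $\alpha$ is nonlinear at low $\alpha$ and gives its asymptotic form. Since $\alpha L/\xi$ grows without bound, a strict proportionality like the one proposed in Ref.~\cite{Sorathia} cannot hold for these rods. We have not treated the regime $L\lesssim\xi$, frequencies below the threshold (\ref{hyp}), or the tight-binding chain. The relative error in Eq.~(\ref{alpha}) is only logarithmically small, so we make no quantitative claim for a rod of fifty cylinders.

\begin{thebibliography}{99}
\bibitem{Anderson} P.~W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Molchanov} S.~A. Molchanov, Commun. Math. Phys. \textbf{78}, 429 (1981).
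\bibitem{Minami} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{GK} F. Germinet and F. Klopp, J. Eur. Math. Soc. \textbf{16}, 1967 (2014).
\bibitem{Han} Y. Han, arXiv:2610.21268.
\bibitem{Izrailev} G. Casati, F.~M. Izrailev, and L. Molinari, J. Phys. A \textbf{24}, 4755 (1991).
\bibitem{Sorathia} S. Sorathia, F.~M. Izrailev, V.~G. Zelevinsky, and G.~L. Celardo, Phys. Rev. E \textbf{86}, 011142 (2012).
\bibitem{Flores} J. Flores, L. Guti\'errez, R.~A. M\'endez-S\'anchez, G. Monsivais, P. Mora, and A. Morales, arXiv:1203.4241.
\bibitem{Mott} N.~F. Mott, Philos. Mag. \textbf{22}, 7 (1970).
\bibitem{GDP} L.~P. Gor'kov, O.~N. Dorokhov, and F.~V. Prigara, Sov. Phys. JETP \textbf{57}, 838 (1983).
\bibitem{SivanImry} U. Sivan and Y. Imry, Phys. Rev. B \textbf{35}, 6074 (1987).
\bibitem{AltlandFuchs} A. Altland and D. Fuchs, Phys. Rev. Lett. \textbf{74}, 4269 (1995).
\bibitem{Ivanov} D.~A. Ivanov, M.~A. Skvortsov, P.~M. Ostrovsky, and Ya.~V. Fominov, Phys. Rev. B \textbf{85}, 035109 (2012).
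\bibitem{Micklitz} T. Micklitz, arXiv:1611.07271.
\bibitem{KloppBourgain} F. Klopp, arXiv:1101.0900; J. Bourgain, arXiv:1308.4905.
\bibitem{KVV} E. Kritchevski, B. Valk\'o, and B. Vir\'ag, Commun. Math. Phys. \textbf{314}, 775 (2012).
\bibitem{Furstenberg} H. Furstenberg, Trans. Amer. Math. Soc. \textbf{108}, 377 (1963).
\bibitem{GST} F. Gesztesy, B. Simon, and G. Teschl, Amer. J. Math. \textbf{118}, 571 (1996).
\bibitem{VV} B. Valk\'o and B. Vir\'ag, Invent. Math. \textbf{177}, 463 (2009).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\end{thebibliography}

\end{document}
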